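\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\trace}{\operatorname{tr}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\SC}{\mathcal{SC}_*}
\newcommand{\betti}{\beta_p^{(2)}}

\title[Continuity of $\ell^2$-Betti numbers]{A short proof of the continuity of
$\ell^2$-Betti numbers of random rooted simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\ell^2$-Betti numbers of sofic random rooted simplicial
complexes of degree at most $D$ are uniform limits of explicit continuous
functions. This proves Schr\"odl-Baumann's approximation theorem without
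spectral measures.
\end{abstract}

\maketitle

\section*{Introduction}

Local weak convergence, due to Benjamini and Schramm \cite{bs}, compares large
graphs through the neighbourhood of a random vertex. Elek \cite{elek} carried
it over to simplicial complexes of bounded degree and showed that it forces
the normalized Betti numbers to converge. The limit objects are probability
measures on the space $\SC$ of rooted complexes, and those which arise from
finite complexes are called \emph{sofic}. Schr\"odl-Baumann \cite{sb} defined
their $\ell^2$-Betti numbers $\betti$ (Definition \ref{def-betti}) and proved
the following result, for which we give a simpler proof.

\begin{thm*}
Suppose that $\mu_1,\mu_2,\dots$ are sofic random rooted simplicial complexes,
all of degree at most $D$, and that $\mu_n\to\mu$ weakly. Then $\mu$ has degree
at most $D$, and $\betti(\mu_n)\to\betti(\mu)$ for every $p\ge0$.
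\end{thm*}

Let $R$ bound the Laplace operator $\Delta$, and let $c_k$ be the trace per
vertex of $(\id-\Delta/R)^k$. Each $c_k$ is a continuous function of the
measure, and $c_k\to\betti$ pointwise. One inequality for integer matrices
(Lemma \ref{lem-matrix}) shows that $(c_k)$ is uniformly Cauchy on finite
complexes, and hence on their closure. There $\betti$ is a uniform limit of
continuous functions.

The Theorem descends from L\"uck's approximation theorem \cite{lueck94}. The
shortest proofs we know of results of this kind follow one plan; see Ab\'ert,
Thom and Vir\'ag \cite{atv}, Kionke \cite{kionke}, \cite{sb}, and recently Hino
and Kanazawa \cite[Proposition 3.4]{hk}. In the present setting one constructs
spectral measures, proves their weak convergence with the Weierstrass theorem,
bounds their mass on $(0,\epsilon)$ for finite complexes, and applies the
Portmanteau theorem twice, first to reach sofic measures and then to conclude.
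One also has to show that the approximating finite complexes can be pruned to
degree $D$ without changing their limit. Below, Lemma \ref{lem-matrix} replaces
the bound on $(0,\epsilon)$, and the other steps in this list are not needed.

The ingredients are not new. Like the proofs above, ours rests on L\"uck's
observation \cite{lueck94} that the non-zero eigenvalues of a positive
semidefinite integer matrix have product at least $1$. For matrices over group
rings, $(c_k)$ is L\"uck's \emph{characteristic sequence}. He showed that it
converges to the dimension of the kernel and that it yields a series for the
logarithm of the determinant \cite[Theorem 3.172]{lueck02}. Lemma
\ref{lem-matrix} comes from truncating that series. Lyons \cite{lyons} used a
series of the same kind to count spanning trees under local weak convergence.
Closest to this note is the work of L\"oh and Uschold \cite{lu}, who control
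the characteristic sequence through the spectral measure and obtain a
quantitative form of L\"uck's theorem. A logarithmic error term for coverings
appears already in Clair and Whyte \cite{cw}. Our contribution is to use the
series as a Cauchy estimate, which passes to weak limits directly, and to put
the degree cutoff into the functions $c_k$.

\section{Sofic random rooted simplicial complexes}

For a simplicial complex $K$ we write $V(K)$ for its vertices and $K(p)$ for
its $p$-simplices. Degrees and distances refer to the $1$-skeleton. The ball
$B_r(K,x)$ is the subcomplex spanned by the vertices within distance $r$ of
$x$, rooted at $x$.

The points of $\SC$ are the rooted isomorphism classes $[K,x]$, where $K$ is
connected and locally finite and $x\in V(K)$. A basic open set is obtained by
prescribing the isomorphism class of $B_r(K,x)$ for some $r$. A function on
$\SC$ is \emph{local} if, for some fixed $r$, it depends only on this class.
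Local functions are continuous.

\begin{defn}
A \emph{random rooted simplicial complex} is a Borel probability measure $\mu$
on $\SC$. It has \emph{degree at most $D$} if, for $\mu$-almost every $[K,x]$,
all vertices of $K$ have degree at most $D$. \emph{Weak convergence}
$\mu_n\to\mu$ means that $\int f\,d\mu_n\to\int f\,d\mu$ for all bounded
continuous $f$.
\end{defn}

\begin{defn}
For a finite non-empty complex $K$ put
\[
\mu_K\coloneqq\frac1{|V(K)|}\sum_{x\in V(K)}\delta_{[K_x,x]},
\]
where $K_x$ is the component of $x$. A weak limit of a sequence $\mu_{K_n}$ is
called \emph{sofic}.
\end{defn}

No degree bound is imposed on the $K_n$. In \cite{sb} they are required to be
connected, which we do not need.

\section{The $\ell^2$-chains and the Laplace operator}

From now on we fix integers $p\ge0$ and $D\ge1$, and set
\[
R\coloneqq(2p+3)D,\qquad M\coloneqq\frac1{p+1}\binom Dp .
\]
Let $K$ be a complex, not necessarily connected, with all degrees at most $D$.
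Orient its simplices arbitrarily, and let $C^{(2)}_q(K)$ be the Hilbert space
with orthonormal basis $K(q)$. The boundary operator $\partial_q$ (with
$\partial_0=0$) has matrix entries $0,\pm1$. At most $q+1$ of them are non-zero
in each column and at most $D$ in each row, so $\|\partial_q\|^2\le(q+1)D$ by
the Cauchy--Schwarz inequality. Hence the \emph{Laplace operator}
\[
\Delta_K\coloneqq\partial_p^*\partial_p+\partial_{p+1}\partial_{p+1}^*
\]
on $C_p^{(2)}(K)$ is a symmetric integer matrix with $0\le\Delta_K\le R\id$.
Let $P_K$ be the orthogonal projection onto its kernel, and put
\[
T_K\coloneqq\id-\Delta_K/R,\qquad\text{so that}\quad 0\le T_K\le\id .
\]

\section{Trace and characteristic sequence}

For a bounded operator $S$ on $C_p^{(2)}(K)$ we define the \emph{trace at $x$}
by
\[
\trace_x(S)\coloneqq\frac1{p+1}\sum_{\sigma\in K(p),\;x\in\sigma}
\langle S\sigma,\sigma\rangle .
\]
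Reversing orientations does not change it. A vertex lies in at most
$\binom Dp$ simplices of dimension $p$, and each of them has $p+1$ vertices.
Therefore $|\trace_x(S)|\le M\|S\|$, and for finite $K$
\begin{equation}\label{eq-count}
\sum_{x\in V(K)}\trace_x(S)=\trace(S),\qquad |K(p)|\le M\,|V(K)| .
\end{equation}

\begin{defn}\label{def-betti}
If $\mu$ has degree at most $D$, its \emph{$p$-th $\ell^2$-Betti number} is
\[
\betti(\mu)\coloneqq\int_{\SC}\trace_x(P_K)\,d\mu([K,x]).
\]
\end{defn}

\begin{rem}
This is the definition of \cite{sb} written out. There one integrates
$\trace_x$ of the projection onto the kernel of $\int^\oplus\Delta_K\,d\mu$. A
section lies in this kernel exactly when its value lies in $\ker\Delta_K$
almost everywhere, so the projection has fibres $P_K$. Measurability of the
integrand follows from the proof of Lemma \ref{lem-limit}. Unimodularity, which
\cite{sb} assumes in the definition, will not be used.
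\end{rem}

For any locally finite complex $K$, let $K'$ be the subcomplex spanned by the
vertices whose degree in $K$ is at most $D$.

\begin{defn}
The \emph{characteristic sequence} of an arbitrary random rooted simplicial
complex $\mu$ is given, for $k\ge1$, by
\[
c_k(\mu)\coloneqq\int_{\SC}f_k\,d\mu,\qquad
f_k([K,x])\coloneqq\trace_x(T_{K'}^k).
\]
If $x\notin V(K')$, the sum defining $\trace_x$ is empty and $f_k([K,x])=0$.
\end{defn}

\begin{lem}\label{lem-local}
The function $f_k$ takes values in $[0,M]$ and depends only on $B_{k+2}(K,x)$.
In particular, $c_k$ is continuous under weak convergence.
\end{lem}

\begin{proof}
The bounds follow from $0\le T_{K'}^k\le\id$. Computing $T_{K'}\sigma$ involves
only simplices of $K'$ whose vertices are within distance $1$ of $\sigma$. So
if $x\in\sigma$, then $T_{K'}^k\sigma$ is computed inside $B_{k+1}(K',x)$. This
ball is determined by $B_{k+2}(K,x)$, which shows the degrees of all vertices
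within distance $k+1$ of $x$.
\end{proof}

\begin{lem}\label{lem-limit}
If $\mu$ has degree at most $D$, then $c_k(\mu)\to\betti(\mu)$.
\end{lem}

\begin{proof}
Almost surely $K'=K$. The contractions $T_K^k$ are the identity on
$\ker\Delta_K$. They tend strongly to $0$ on
$(\ker\Delta_K)^\perp=\overline{\operatorname{im}\Delta_K}$, because
\[
\|T_K^k\Delta_K\|\le R\max_{0\le t\le1}t^k(1-t)\le\frac R{k+1}.
\]
Thus $f_k([K,x])\to\trace_x(P_K)$, and bounded convergence applies.
\end{proof}

\section{Uniform convergence and approximation Theorem}

Write $H_k\coloneqq1+\frac12+\dots+\frac1k$. The uniformity of the convergence
in Lemma \ref{lem-limit} comes from the following estimate.

\begin{lem}\label{lem-matrix}
Let $A$ be a symmetric integer $N\times N$ matrix with $0\le A\le R\id$, and
let $T=\id-A/R$. Then for $m\ge k\ge1$
\[
0\le\trace(T^k)-\trace(T^m)\le\frac{N\ln R}{H_k}.
\]
\end{lem}

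\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be the non-zero eigenvalues of $A$, with
multiplicity. Up to sign, their product is the lowest non-zero coefficient of
the characteristic polynomial, so it is a positive integer. Put
$t_i=1-\lambda_i/R\in[0,1)$. The difference of the traces is
$\sum_i(t_i^k-t_i^m)$, which lies between $0$ and $\sum_i t_i^k$. Since
$t_i^k\le t_i^j$ for $j\le k$, and $R\ge1$, we have
\[
H_k\sum_{i=1}^r t_i^k
\le\sum_{i=1}^r\sum_{j=1}^\infty\frac{t_i^j}{j}
=\ln\frac{R^r}{\lambda_1\cdots\lambda_r}
\le N\ln R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Theorem]
For each $r$, the event that all vertices within distance $r$ of the root have
degree at most $D$ has a local indicator function. It has probability $1$ under
every $\mu_n$, hence under $\mu$. So $\mu$ has degree at most $D$.

Let $K$ be any finite non-empty complex. By \eqref{eq-count}, applied to $K'$,
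we have $c_k(\mu_K)=\trace(T_{K'}^k)/|V(K)|$ and $|K'(p)|\le M|V(K)|$. Lemma
\ref{lem-matrix} for $A=\Delta_{K'}$ shows that $\nu=\mu_K$ satisfies
\begin{equation}\label{eq-cauchy}
0\le c_k(\nu)-c_m(\nu)\le\frac{M\ln R}{H_k}\qquad(m\ge k\ge1).
\end{equation}
By Lemma \ref{lem-local} these inequalities pass to weak limits. They therefore
hold for every sofic $\nu$, and then also for $\nu=\mu$. If such a $\nu$ has
degree at most $D$, we let $m\to\infty$ and obtain from Lemma \ref{lem-limit}
\begin{equation}\label{eq-uniform}
0\le c_k(\nu)-\betti(\nu)\le\frac{M\ln R}{H_k}.
\end{equation}
Taking $\nu=\mu_n$ and $\nu=\mu$ gives
\[
|\betti(\mu_n)-\betti(\mu)|\le|c_k(\mu_n)-c_k(\mu)|+\frac{M\ln R}{H_k}.
\]
For fixed $k$, the first term on the right tends to $0$ as $n\to\infty$ by
Lemma \ref{lem-local}. The second tends to $0$ as $k\to\infty$, because the
harmonic series diverges.
\end{proof}

\begin{cor}[Modulus of continuity]
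Let $\mu$ and $\nu$ be sofic of degree at most $D$, and let $k\ge1$. If the
laws of $B_{k+2}(K,x)$ under $\mu$ and $\nu$ have total variation distance at
most $\delta$, then
\[
|\betti(\mu)-\betti(\nu)|\le M\Big(\delta+\frac{\ln R}{H_k}\Big).
\]
\end{cor}

\begin{proof}
Lemma \ref{lem-local} gives $|c_k(\mu)-c_k(\nu)|\le M\delta$. Now apply
\eqref{eq-uniform} to both measures.
\end{proof}

\end{document}
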